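\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{xspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pdsg}{$p$\textsc{-mean DSG}\xspace}
\newcommand{\ec}{\textsc{Exact $3$-Cover}\xspace}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title{On the Generalized Mean Densest Subgraph Problem:\\ A Short Proof of NP-Hardness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  The $p$-mean densest subgraph problem of Veldt, Benson, and
  Kleinberg~\cite{vbk-21} asks for an induced subgraph whose degrees have the
  largest $p$-th power mean. Chekuri and Torres~\cite{ct-23} showed that it is
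  NP-hard for $p \in (-\frac18,0)\cup(0,\frac14)$, and for
  $p \in (-3,0)\cup(0,1)$ when edges have weights. Chandrasekaran, Chekuri,
  Torres, and Zhu~\cite{cctz-24} later extended the hardness to all finite
  $p<1$. We give a short proof for all finite $p<1$ at once, on unweighted
  bipartite graphs. It involves no numerical estimates and no case analysis on
  $p$. The reduction has a single parameter, an integer $k$ for which $K_{4,k}$
  is densest among the graphs $K_{4,x}$, and the inequality needed in the
  analysis is a restatement of this choice.
\end{abstract}

\section{Introduction}

Finding a dense part of a graph is a basic task in network analysis, and its
complexity depends on how density is measured. A subgraph of largest minimum
degree can be found by peeling~\cite{mb-83}, and one of largest average degree
by maximum flow~\cite{g-84}. Veldt, Benson, and Kleinberg~\cite{vbk-21} placed
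these two objectives in a one-parameter family. For a graph $G=(V,E)$ and a
nonempty set $S \subseteq V$, write $d_S(v)$ for the number of neighbors of $v$
in $S$, and let
\[
  M_p(S) := \Bigl(\frac{1}{|S|}\sum_{v\in S} d_S(v)^p\Bigr)^{1/p},
\]
with $M_0(S)$ the geometric mean of the degrees. Maximizing $M_p(S)$ over $S$ is
the $p$-mean densest subgraph problem (\pdsg). Minimum degree corresponds to
$p=-\infty$ and average degree to $p=1$. For $p\ge 1$, supermodularity gives a
polynomial-time algorithm~\cite{vbk-21}.

\paragraph{Motivation for this work.}
Between $-\infty$ and $1$ the problem is NP-hard. The first proof, due to
Chekuri and Torres~\cite{ct-23}, treats $p \in (-\frac18,0)\cup(0,\frac14)$ for
unweighted graphs and $p \in (-3,0)\cup(0,1)$ for weighted graphs. It encodes
\ec in a graph with a degree parameter $d$, which for $p>0$ has to satisfy
\begin{equation}\label{eq:old}
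  3^p+3(d+1)^p > 4d^p
  \qquad\text{and}\qquad
  3^p+4(d+2)^p < 5(d+1)^p .
\end{equation}
For $p<0$ the reverse inequalities are needed. These conditions are checked by
computer, and they are what limits the range of $p$. The full range
$(-\infty,1)$ was obtained in~\cite{cctz-24}. Our aim is a proof in which there
are no such conditions to check.

\subsection{Our Results}

\paragraph{A short proof of NP-hardness for $p<1$.}
We prove that \pdsg is NP-hard for each fixed $p\in(-\infty,1)$, even on
unweighted bipartite graphs with all degrees on one side equal to $4$
(Theorem~\ref{thm:main}). Unit weights are a special case of weights, so this
contains both parts of the hardness theorem of~\cite{ct-23}. The range of $p$ is
that of~\cite{cctz-24}, and our contribution is the proof. The only result it
takes from the literature is the NP-completeness of \ec.

\paragraph{Letting the objective choose the degree.}
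We do not fix a target degree and then verify that the objective prefers it.
Instead we \emph{define} $k$ as the least $x$ that maximizes the density of
$K_{4,x}$. A sum over the vertices then shows that no bipartite graph with
degrees at most $4$ on one side is denser than $K_{4,k}$, and that a tie
requires degree $4$ on that side and degree $k$ or $k+1$ on the other. What
remains is a combinatorial question about degrees, and one gadget encodes \ec in
it for every $k\ge5$. We never need the value of $k$. In comparison
with~\cite{ct-23}, this removes the inequalities~\eqref{eq:old}, the lemma on
balancing integer degrees, the two derivative computations, the three-way case
analysis, and the separate treatments of weights and of negative $p$.

\paragraph{Organization.}
Section~\ref{sec:related} discusses earlier work, Section~\ref{sec:prelim} sets
up notation, and Section~\ref{sec:hardness} contains the entire proof.

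\section{Related work}\label{sec:related}

The closest works are~\cite{ct-23} and~\cite{cctz-24}. From~\cite{ct-23} we take
the choice of \ec as the source problem and the idea that concavity can force
degrees to be equal. That paper also proposes reaching further values of $p$ by
reducing from \textsc{Exact $\ell$-Cover}, with $\ell$ and $d$ both tuned to
$p$, and it identifies this tuning as the obstacle. To our recollection the
proof in~\cite{cctz-24} follows that proposal; we have not rechecked this
description against its full text. The same paper proves APX-hardness of the
weighted problem for $p\in(0,1)$, which we do not address. Both papers give
$\frac12$-approximations for $p<1$. See~\cite{flp-23} for further peeling
algorithms and~\cite{lmfb-23} for a survey of the area.

Two of our ingredients are standard. Bounding a concave function by a line and
summing is the usual proof of Jensen's inequality. A vertex that must keep all
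or none of its edges is a familiar device in hardness proofs for
degree-constrained subgraphs, such as general factors~\cite{c-88}.
Onn~\cite{o-20} uses such constraints to show that optimizing a sum of functions
of the degrees is hard. There the functions are chosen by the reduction, whereas
here a single function is prescribed for all vertices.

\section{Preliminaries}\label{sec:prelim}

Graphs are simple, $N(v)$ is the neighborhood of $v$, and $M_p^*(G)$ is the
maximum of $M_p(S)$ over nonempty $S\subseteq V$. If $p\le0$ and $G[S]$ has an
isolated vertex, we give $M_p(S)$ its limiting value $0$. Discarding such sets,
as in~\cite{ct-23}, changes nothing below.

Fix a real number $p<1$. Let $\varphi(x):=x^p/p$ if $p\neq0$ and
$\varphi(x):=\ln x$ if $p=0$, with $\varphi(0):=-\infty$ when $p\le0$. Then
\begin{equation}\label{eq:mean}
  \varphi(M_p(S)) = \frac{1}{|S|}\sum_{v\in S}\varphi(d_S(v)).
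\end{equation}
The derivative $\varphi'(x)=x^{p-1}$ is positive and strictly decreases to $0$.
Hence \emph{$\varphi$ is strictly increasing, it is strictly concave on
$(0,\infty)$, and $\varphi(x)/x\to0$ as $x\to\infty$}. We use nothing else about
$p$.

\section{Hardness of \pdsg}\label{sec:hardness}

\begin{theorem}\label{thm:main}
  For every fixed $p\in(-\infty,1)$, \pdsg is NP-hard, even on unweighted
  bipartite graphs in which all vertices on one side have degree $4$. In
  particular, weighted \pdsg is NP-hard for every such $p$.
\end{theorem}

In weighted \pdsg, $d_S(v)$ is the total weight of the edges from $v$ to $S$, so
the second statement follows from the first by giving each edge weight $1$. We
reduce from the following NP-complete problem~\cite[Problem SP2]{gj-79}.

\begin{problem}[\ec]
  Given a set $\cU$ of $3n$ elements, where $n\ge1$, and a family $\cF$ of
  three-element subsets of $\cU$, decide whether some $\cC\subseteq\cF$ covers
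  each element exactly once.
\end{problem}

\paragraph{The reduction from \ec.}
Let $k\ge5$ be the integer given by Lemma~\ref{lem:line} below. It depends only
on $p$. Identify $\cU$ with the cyclic group $\mathbb{Z}_{3n}$, and write
$T+1:=\{u+1 : u\in T\}$. The bipartite graph $G$ has sides
\[
  L := \{v_{T,j} : T\in\cF,\ 1\le j\le k\},
  \qquad
  R := \cU\cup\{r_T : T\in\cF\},
\]
and its edges are given by
\[
  N(v_{T,j}) := \{r_T\}\cup T \quad\text{for } j<k,
  \qquad
  N(v_{T,k}) := \{r_T\}\cup (T+1).
\]
Each vertex of $L$ has degree $4$ and each $r_T$ has degree $k$. For
$\cC\subseteq\cF$, let $L_\cC:=\{v_{T,j} : T\in\cC,\ 1\le j\le k\}$, and let
$m_\cC(u)$ be the number of triples in $\cC$ that contain $u$. Then
\begin{equation}\label{eq:count}
  |N(u)\cap L_\cC| = (k-1)\,m_\cC(u)+m_\cC(u-1)
  \qquad\text{for all } u\in\cU .
\end{equation}

\paragraph{Proof outline.}
The two lemmas below show that a set reaching the density of $K_{4,k}$ has
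degree $4$ in $L$ and degree $k$ or $k+1$ in $R$. The vertex $r_T$ then makes
such a set take all $k$ vertices of a triple or none of them. The first $k-1$ of
these vertices prevent an element from being covered twice. The last, shifted
one ensures that if $u$ is covered then so is $u-1$.

\begin{lemma}\label{lem:line}
  There are an integer $k\ge5$ and a real number $c>0$ such that
  \[
    \varphi(x)\le\varphi(4)+c\,(x+4)\qquad\text{for all integers } x\ge0,
  \]
  with equality for $x=k$ and strict inequality for $x\notin\{k,k+1\}$.
\end{lemma}

\begin{proof}
  The ratio $\frac{\varphi(x)-\varphi(4)}{x+4}$ is positive exactly when $x>4$,
  and it tends to $0$ as $x\to\infty$. So it has a maximum $c>0$ over the
  integers $x\ge0$. Let $k\ge5$ be the least integer attaining it. This gives
  the inequality, with equality at $k$ and at no smaller integer. If equality
  also held at some $x\ge k+2$, then the strictly concave function $\varphi$
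  would meet the line at $k$ and at $x$. It would thus lie strictly above the
  line at $k+1$, a contradiction.
\end{proof}

Set $\lambda:=\varphi(4)+4c$. Since $\varphi(4)<\lambda<\varphi(k)$, there is a
unique $\tau>0$ with $\varphi(\tau)=\lambda$. This is our threshold.

\begin{lemma}\label{lem:extremal}
  In a bipartite graph with sides $L$ and $R$ in which the vertices of $L$ have
  degree at most $4$, every nonempty vertex set $S$ satisfies $M_p(S)\le\tau$.
  Equality holds if $d_S=4$ on $S\cap L$ and $d_S=k$ on $S\cap R$. It holds only
  if $d_S=4$ on $S\cap L$ and $d_S\in\{k,k+1\}$ on $S\cap R$.
\end{lemma}

\begin{proof}
  We have
  \begin{align*}
    \varphi(d_S(v)) &\le \lambda - c\,d_S(v) &&\text{for } v\in S\cap L,\\
    \varphi(d_S(v)) &\le \lambda + c\,d_S(v) &&\text{for } v\in S\cap R.
  \end{align*}
  The first bound holds because
  $\varphi(d_S(v))\le\varphi(4)=\lambda-4c\le\lambda-c\,d_S(v)$, and it is tight
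  exactly when $d_S(v)=4$. The second is Lemma~\ref{lem:line}. Now sum over
  $v\in S$. Each edge of $G[S]$ has one end in $L$ and one in $R$, so the terms
  involving $c$ cancel. By~\eqref{eq:mean} we get $\varphi(M_p(S))\le\lambda$,
  with equality exactly when the bound is tight at every vertex of $S$.
  Lemma~\ref{lem:line} turns this into the two stated conditions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  As $k$ is a constant, $G$ can be built in polynomial time. We show that $\cF$
  contains an exact cover if and only if $M_p^*(G)\ge\tau$.

  Suppose that $\cC$ is an exact cover, and let
  $S:=L_\cC\cup\{r_T : T\in\cC\}\cup\cU$. Then $d_S=4$ on $S\cap L$. Also
  $d_S=k$ on $S\cap R$, where for the vertices of $\cU$ we use~\eqref{eq:count}.
  So $M_p(S)=\tau$ by Lemma~\ref{lem:extremal}.

  Conversely, suppose that $M_p(S)\ge\tau$. By Lemma~\ref{lem:extremal},
  \begin{itemize}
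    \item[(a)] each vertex of $S\cap L$ has all four of its neighbors in $S$, and
    \item[(b)] each vertex of $S\cap R$ has $k$ or $k+1$ neighbors in $S$.
  \end{itemize}
  Let $\cC:=\{T\in\cF : r_T\in S\}$. If $v_{T,j}\in S$, then $T\in\cC$ by (a).
  If $T\in\cC$, then all $k$ neighbors of $r_T$ are in $S$ by (b). Thus
  $S\cap L=L_\cC$. The nonempty set $S$ meets $L$ by (b), so $\cC$ is nonempty.

  Let $u$ be any element with $m_\cC(u)\ge1$. It has a neighbor in $L_\cC$, so
  $u\in S$ by (a). Then (b) and~\eqref{eq:count} give
  \[
    (k-1)\,m_\cC(u)+m_\cC(u-1)\in\{k,k+1\}.
  \]
  Since $2(k-1)>k+1$, this forces $m_\cC(u)=1$, and therefore
  $m_\cC(u-1)\ge1$. Repeating the step with $u-1,u-2,\ldots$ around
  $\mathbb{Z}_{3n}$ shows that every element is covered exactly once.
\end{proof}

\begin{remark}
  The threshold $\tau$ is a constant for fixed $p$, but it may be irrational.
  This is harmless. Given an optimal set $S$, one decides the \ec instance by
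  testing whether $\{T : r_T\in S\}$ is an exact cover, which requires no
  arithmetic with real numbers.
\end{remark}

\begin{remark}
  By~\eqref{eq:mean}, the $p$-mean of the degrees of $K_{4,x}$ is mapped by
  $\varphi$ to $\varphi(4)+4\cdot\frac{\varphi(x)-\varphi(4)}{x+4}$. So $k$ is
  the least $x$ that maximizes this mean, and $\tau$ is the maximum. For
  example, $p=-1$ gives $k=10$ and $\tau=140/29$. For $p=1$ the ratio is
  $\frac{x-4}{x+4}$, which has no maximum, and so the argument stops where the
  problem becomes tractable.
\end{remark}

\section{Conclusion}

One reduction, with one parameter, shows that \pdsg is NP-hard for all finite
$p<1$. Two extensions need no further work. First, \ec stays NP-complete when
each element lies in at most three triples~\cite[Problem SP2]{gj-79}, so
by~\eqref{eq:count} the hardness persists on bipartite graphs of maximum degree
at most $3k$. Second, the proof applies to maximizing the average of
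$\varphi(d_S(v))$ for any fixed function $\varphi$ with the three properties
listed in Section~\ref{sec:prelim}.

The reduction does not establish a constant gap between the two cases. It would
be interesting to see whether replacing the cyclic shift by an expander gives an
equally short proof of APX-hardness for unweighted graphs.

\begin{thebibliography}{LMFB23}

\bibitem[CCTZ24]{cctz-24}
Karthekeyan Chandrasekaran, Chandra Chekuri, Manuel~R. Torres, and Weihao Zhu.
\newblock On the generalized mean densest subgraph problem: Complexity and
algorithms.
\newblock In {\em APPROX/RANDOM 2024}, LIPIcs volume 317, article 9, 2024.

\bibitem[Cor88]{c-88}
G\'erard Cornu\'ejols.
\newblock General factors of graphs.
\newblock {\em Journal of Combinatorial Theory, Series B}, 45(2):185--198, 1988.

\bibitem[CT23]{ct-23}
Chandra Chekuri and Manuel~R. Torres.
\newblock On the generalized mean densest subgraph problem: Complexity and
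algorithms.
\newblock arXiv:2306.02172, 2023.

\bibitem[FLP23]{flp-23}
Chenglin Fan, Ping Li, and Hanyu Peng.
\newblock Faster algorithms for generalized mean densest subgraph problem.
\newblock arXiv:2310.11377, 2023.

\bibitem[GJ79]{gj-79}
Michael~R. Garey and David~S. Johnson.
\newblock {\em Computers and Intractability: A Guide to the Theory of
NP-Completeness}.
\newblock W.~H. Freeman, 1979.

\bibitem[Gol84]{g-84}
Andrew~V. Goldberg.
\newblock Finding a maximum density subgraph.
\newblock Technical report, University of California, Berkeley, 1984.

\bibitem[LMFB23]{lmfb-23}
Tommaso Lanciano, Atsushi Miyauchi, Adriano Fazzone, and Francesco Bonchi.
\newblock A survey on the densest subgraph problem and its variants.
\newblock arXiv:2303.14467, 2023.

\bibitem[MB83]{mb-83}
David~W. Matula and Leland~L. Beck.
\newblock Smallest-last ordering and clustering and graph coloring algorithms.
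\newblock {\em Journal of the ACM}, 30(3):417--427, 1983.

\bibitem[Onn20]{o-20}
Shmuel Onn.
\newblock On degree sequence optimization.
\newblock arXiv:2003.05141, 2020.

\bibitem[VBK21]{vbk-21}
Nate Veldt, Austin~R. Benson, and Jon Kleinberg.
\newblock The generalized mean densest subgraph problem.
\newblock In {\em Proceedings of the 27th ACM SIGKDD Conference on Knowledge
Discovery \& Data Mining}, pages 1604--1614, 2021.

\end{thebibliography}

\end{document}
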